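\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\ov}{\overline}

\title{Characterizing positroid quotients of arbitrary positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the pairs of positroids $(M,N)$ in which $M$ is a quotient of $N$. If the ranks differ by $r$, it suffices to compare the ranks of the minors obtained by contracting or deleting at most $r+1$ cyclic intervals, and the number $r+1$ is optimal. This extends a theorem of Chen, Fei, Gao, Sun and Zhang from uniform matroids to all positroids. For $r=1$ we determine exactly which cyclic shifts of a decorated permutation are quotients, answering their question. The criterion takes polynomial time for each fixed $r$, and we give a polynomial-time criterion for all $r$ when one of the positroids is a lattice path matroid. In contrast, we prove that the unrestricted problem is coNP-complete. Thus Oh's question on flag positroids has no answer that can be checked in polynomial time, unless $\mathrm{P}=\mathrm{NP}$.

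\textbf{keywords:} positroids, flag positroids, matroid quotients, decorated permutations, lattice path matroids, coNP-completeness
\end{abstract}

\section{Introduction}

A positroid is the matroid of a full-rank real matrix with no negative maximal minor. Postnikov \cite{Pos06} used these matroids to index the cells of the totally nonnegative Grassmannian. A positroid on $[n]$ may have exponentially many bases, but it is determined by its Grassmann necklace, or by a single decorated permutation \cite{Pos06,Oh11}.

A matroid $M$ is a \emph{quotient} of a matroid $N$ on the same ground set if each circuit of $N$ is a union of circuits of $M$. Following \cite{CFGSZ}, we call $(M,N)$ a \emph{flag positroid} if moreover both matroids are positroids. No common nonnegative representation is required. We call $r=\rk(N)-\rk(M)$ the \emph{rank gap}. One would like to read the quotient relation directly from the two permutations.

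\begin{quest}[\cite{Oh11}; see {\cite[Question 1.1]{CFGSZ}}]\label{q:oh}
Do flag positroids have a concise combinatorial characterization?
\end{quest}

Answers are known in special cases. Benedetti and Knauer \cite{BK24} treated pairs of lattice path matroids. Building on work of Benedetti, Ch\'avez and Tamayo Jim\'enez \cite{BCT22}, Chen, Fei, Gao, Sun and Zhang \cite[Theorem 1.2]{CFGSZ} proved that a positroid of rank $k-r$ is a quotient of $U_{k,n}$, where $k<n$, exactly when every $r+1$ of its CW-arrows together cover more than $k$ elements. They also disproved a general criterion conjectured by Oh and Xiang \cite{OX}. For $r=1$, the pairs that do have a common nonnegative representation were characterized by Boretsky, Eur and Williams \cite{BEW24} and by Rizer and Yip \cite{RY26}.

Our first main result applies to all pairs of positroids. Here $M/A\backslash B$ is the minor obtained by contracting $A$ and deleting $B$.

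\begin{theorem}\label{thm:main}
Let $M$ and $N$ be positroids on $[n]$ with rank gap $r\geq 0$. Then $(M,N)$ is a flag positroid if and only if
\[\rk(M/A\backslash B)\leq \rk(N/A\backslash B)\]
for all disjoint $A,B\subseteq[n]$ such that $A$ is a union of $a$ cyclic intervals, $B$ is a union of $b$ cyclic intervals, and $a+b\leq r+1$. For no value of $r$ can $r+1$ be replaced by $r$.
\end{theorem}

The criterion consists of $O(n^{2r+2})$ inequalities, so it takes polynomial time for each fixed $r$. For $N=U_{k,n}$, its refined form (Theorem~\ref{thm:structure}) specializes to the theorem of Chen et al.

For $r=1$, Chen et al.\ proved that the decorated permutation of a quotient of $N$ is a \emph{cyclic shift} of that of $N$. They asked which cyclic shifts occur \cite[Remark 3.6]{CFGSZ}. They settled this for uniform $N$, and Rizer and Yip \cite{RY26} identified the shifts that give nonnegatively representable pairs. We answer the question in full.

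\begin{theorem}\label{thm:elementary}
A cyclic shift of a decorated permutation $\pi^:$ is an elementary quotient of $\pi^:$ if and only if the shifted positions satisfy conditions \textup{(E1)--(E3)} of Theorem~\ref{thm:shift}. These conditions refer only to $\pi^:$ and the shifted positions, and can be checked in $O(n^2)$ time.
\end{theorem}

The criteria of \cite{BK24} and \cite{CFGSZ} take polynomial time even when $r$ grows with $n$. The same is true on a class of pairs that contains both of their settings.

\begin{theorem}\label{thm:LPM}
If at least one of the positroids $M,N$ is a lattice path matroid, then one can decide in polynomial time whether $(M,N)$ is a flag positroid.
\end{theorem}

It is natural to hope for a polynomial-time criterion with no restriction at all. Our second main result rules this out, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Given the decorated permutations of two positroids $M$ and $N$, it is coNP-complete to decide whether $(M,N)$ is a flag positroid.
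\end{theorem}

\begin{remark}
If ``concise'' means checkable in polynomial time, then Question~\ref{q:oh} has a positive answer for every fixed rank gap, and a negative answer in general unless $\mathrm{P}=\mathrm{NP}$. Unless $\mathrm{NP}=\mathrm{coNP}$, flag positroids cannot even be characterized by the existence of an efficiently checkable object of polynomial size, such as a diagram or a sequence of moves. Theorems~\ref{thm:main} and~\ref{thm:hard} thus quantify the non-locality observed in \cite[Remark 1.3]{CFGSZ}. We do not know whether a running time of the form $h(r)\,n^{O(1)}$ is possible.
\end{remark}

Section~\ref{sec:prelim} collects the background. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and applied to cyclic shifts in Section~\ref{sec:shift}. Sections~\ref{sec:LPM} and~\ref{sec:hard} contain the proofs of Theorems~\ref{thm:LPM} and~\ref{thm:hard}.

\section{Preliminaries}\label{sec:prelim}

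We write $\ov S=[n]\setminus S$, and we abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$. A \emph{cyclic interval} is the reduction modulo $n$ of an integer interval $[a,b]$ with $0\leq b-a+1\leq n$. The \emph{cyclic components} of $S$ are the maximal nonempty cyclic intervals contained in $S$, and $c(S)$ is their number. If $S\neq\emptyset,[n]$, then $c(S)=c(\ov S)$.

\subsection{Matroids and quotients}

We follow the terminology of \cite{Ox11}, and write $\rk_M$ and $\cl_M$ for rank and closure. The hyperplanes of $M$ are the complements of its cocircuits, and
\begin{equation}\label{eq:dual}
\rk_{M^*}(S)=|S|+\rk_M(\ov S)-\rk(M).
\end{equation}

\begin{prop}[{\cite[Section 7.3]{Ox11}}]\label{prop:quotient}
For matroids $M$ and $N$ on $[n]$, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $M$ is a quotient of $N$.
\item $N^*$ is a quotient of $M^*$.
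\item The function $\rk_N-\rk_M$ is weakly increasing under inclusion.
\item $\cl_N(S)\subseteq\cl_M(S)$ for all $S\subseteq[n]$.
\end{enumerate}
\end{prop}

\begin{remark}\label{rmk:CD}
Let $e\notin S$. Then $e\in\cl_N(S)\setminus\cl_M(S)$ if and only if $C-e\subseteq S\subseteq\ov D$ for some circuit $C$ of $N$ and cocircuit $D$ of $M$ with $C\cap D=\{e\}$. So $M$ is a quotient of $N$ exactly when no circuit of $N$ meets a cocircuit of $M$ in a single element.
\end{remark}

\subsection{Positroids}

Duals and restrictions of positroids are positroids \cite[Proposition 3.5]{ARW16}. We use the following form of Oh's theorem.

\begin{prop}[\cite{Oh11}, {\cite[Propositions 5.5 and 5.6]{ARW16}}]\label{prop:Oh}
A matroid $M$ of rank $k$ on $[n]$ is a positroid if and only if every $k$-set $P$ that satisfies $|P\cap J|\leq\rk_M(J)$ for all cyclic intervals $J$ is a basis. In that case the base polytope of $M$ consists of the vectors $x\geq0$ with $\sum_i x_i=k$ and $\sum_{i\in J}x_i\leq\rk_M(J)$ for all cyclic intervals $J$.
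\end{prop}

In particular, suppose the bases of a matroid are cut out from the $k$-sets $P$ by upper and lower bounds on numbers $|P\cap J|$, with $J$ a cyclic interval. Then the matroid is a positroid, since a lower bound on $J$ is an upper bound on $\ov J$, and every valid upper bound is at least the rank.

\subsection{Decorated permutations}

A \emph{decorated permutation} $\pi^:$ is a permutation $\pi$ of $[n]$ in which each fixed point is marked as a loop or a coloop. As in \cite{KLS13}, we \emph{lift} it to the bijection $f:\mathbb Z\to\mathbb Z$ with
\[f(i+n)=f(i)+n,\qquad i\leq f(i)\leq i+n,\qquad f(i)\equiv\pi(i)\pmod n,\]
where $f(i)=i$ for loops and $f(i)=i+n$ for coloops. We match decorated permutations with positroids as in \cite{CFGSZ}.

\begin{prop}[\cite{Pos06,KLS13}]\label{prop:lift}
Let $f$ be the lift of the decorated permutation of a positroid $M$. Then $f(i)$ is the least $b\geq i$ with $i\in\cl_M([i+1,b])$, and $n\rk(M)=\sum_{i=1}^n(f(i)-i)$. For $0\leq b-a+1\leq n$,
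\begin{equation}\label{eq:interval}
\rk_M([a,b])=(b-a+1)-\#\{i\geq a: f(i)\leq b\}.
\end{equation}
\end{prop}

The reductions modulo $n$ of $[i,f(i)]$ and $[f(i),i+n]$ are the \emph{CW-arrow} and the \emph{CCW-arrow} starting at $i$ \cite{OX}. For $S\subsetneq[n]$, let $\cw_M(S)$ be the number of $i\in[n]$ whose CW-arrow lies in $S$. If $S_1,\dots,S_t$ are the cyclic components of $S$, then \eqref{eq:interval} gives
\begin{equation}\label{eq:cw}
\cw_M(S)=|S|-\sum_{j=1}^t\rk_M(S_j).
\end{equation}

\begin{remark}\label{rmk:compute}
Given the decorated permutation, the rank of any set $S$ can be found in polynomial time, by maximizing $\sum_{i\in S}x_i$ over the polytope in Proposition~\ref{prop:Oh}. Conversely, Proposition~\ref{prop:lift} recovers the decorated permutation from $O(n^2)$ values of the rank function.
\end{remark}

\section{Positroid quotients and cyclic intervals}\label{sec:main}

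In this section we prove Theorem~\ref{thm:main}. Section~\ref{subsec:split} isolates the property of positroids that we need, and Section~\ref{subsec:obstruction} uses it to describe a smallest failure of the quotient relation. Section~\ref{subsec:uniform} specializes the result to uniform matroids.

\subsection{Preparations: split sets}\label{subsec:split}

\begin{defin}
A set $S$ with cyclic components $S_1,\dots,S_t$ is \emph{split} in $M$ if $\rk_M(S)=\sum_j\rk_M(S_j)$. Equivalently, $M|S=M|S_1\oplus\dots\oplus M|S_t$.
\end{defin}

The next lemma is closely related to the rank formula of McAlmon and Oh \cite{MO20} and to Bonin's characterization of positroids \cite{Bon23}. We give a direct proof.

\begin{lemma}\label{lem:split}
Let $M$ be a positroid on $[n]$ and let $S\subsetneq[n]$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Suppose that $S$ is split, $S'\subseteq S$, and each cyclic component of $S$ contains at most one cyclic component of $S'$. Then $S'$ is split.
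\item Every hyperplane of $M$ is split.
\item If $S$ is not split, then $\ov S=T_1\sqcup T_2$, where $T_1$ and $T_2$ are nonempty unions of cyclic components of $\ov S$ and $\rk_{M^*}(\ov S)=\rk_{M^*}(T_1)+\rk_{M^*}(T_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Restrict the direct sum decomposition of $M|S$ to $S'$.

(2) Let $Z$ be a basis of a hyperplane $H$, and let $h\in H\setminus Z$. The set $Z+h$ has size $\rk(M)$ but is not a basis. By Proposition~\ref{prop:Oh}, some cyclic interval $J$ satisfies
\[|(Z+h)\cap J|>\rk_M(J)\geq|Z\cap J|.\]
Hence $h\in J$ and $Z\cap J$ spans $J$. Since $H$ is a flat, $J\subseteq H$, so $J$ lies in the cyclic component of $H$ that contains $h$. It follows that each cyclic component $H_j$ is spanned by $Z\cap H_j$. Therefore $\sum_j\rk_M(H_j)=|Z|=\rk_M(H)$.

(3) Some circuit $C\subseteq S$ contains elements $x,y$ of different cyclic components of $S$. Removing $x$ and $y$ from the circle leaves two arcs, both of which meet $\ov S$. Let $T_1,T_2$ be their intersections with $\ov S$. The set $\ov C\supseteq\ov S$ is a hyperplane of the positroid $M^*$, so it is split in $M^*$ by (2). No cyclic component of $\ov C$ meets both arcs, and hence $M^*|\ov S=M^*|T_1\oplus M^*|T_2$.
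\end{proof}

\subsection{Minimal obstructions}\label{subsec:obstruction}

For positroids $M,N$ on $[n]$ with rank gap $r$, define
\[d(S)=\rk_N(S)-\rk_M(S),\qquad d^*(S)=\rk_{M^*}(S)-\rk_{N^*}(S).\]
By \eqref{eq:dual} we have $d^*(S)=r-d(\ov S)$.

\begin{defin}
An \emph{obstruction} is a pair $(A,B)$ of disjoint subsets of $[n]$ with $d(A)+d^*(B)>r$. It is \emph{split} if $A$ is split in $M$ and $B$ is split in $N^*$.
\end{defin}

The defining inequality is equivalent to $d(A)>d(\ov B)$, and also to $\rk(M/A\backslash B)>\rk(N/A\backslash B)$. By Proposition~\ref{prop:quotient}, $(M,N)$ is a flag positroid if and only if there is no obstruction. Replacing $(M,N)$ by $(N^*,M^*)$ preserves $r$ and exchanges $d$ with $d^*$, so $A$ and $B$ play symmetric roles.

\begin{theorem}[Refined statement of Theorem~\ref{thm:main}]\label{thm:structure}
Suppose that $r\geq0$ and that $M$ is not a quotient of $N$. Then there is a split obstruction $(A,B)$ with the following properties.
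\begin{enumerate}[label=\textup{(\alph*)}]
\item $d(A)+d^*(B)=r+1$.
\item If $x$ is an endpoint of a cyclic component $K$ of $A$, then $x$ is a coloop of $N|A$ and $x\in\cl_M(K-x)$. The same holds with $B,M^*,N^*$ in place of $A,N,M$.
\item $c(A)\leq d(A)$ and $c(B)\leq d^*(B)$. In particular, $c(A)+c(B)\leq r+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: a split obstruction exists.} By Remark~\ref{rmk:CD}, there are a circuit $C$ of $N$ and a cocircuit $D$ of $M$ with $C\cap D=\{e\}$. Any partition $[n]-e=A\sqcup B$ with $C-e\subseteq A$ and $D-e\subseteq B$ is an obstruction, because $d(\ov B)=d(A+e)=d(A)-1$.

If $C\cup D=\{e\}$, take $A=[n]-e$ and $B=\emptyset$, which are trivially split. Otherwise, list $[n]-e$ in cyclic order starting after $e$. Put each element outside $C\cup D$ in the same part as the last element of $(C\cup D)-e$ before it. If there is none, put it in the same part as the first element of $(C\cup D)-e$. Now every cyclic component of $A$ meets $C$, and every cyclic component of $B$ meets $D$.

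Consider the two arcs between two distinct cyclic components of $A$. One contains $e$ and the other contains a cyclic component of $B$, so both meet $D$. Thus distinct cyclic components of $A$ lie in distinct cyclic components of the hyperplane $\ov D$. By Lemma~\ref{lem:split}(1) and (2), $A$ is split in $M$. The same argument with the hyperplane $\ov C$ of $N^*$ shows that $B$ is split in $N^*$.

\textbf{Step 2: proof of (a) and (b).} Among all split obstructions, choose $(A,B)$ with $m=c(A)+c(B)$ minimum and, subject to this, with $|A|+|B|$ minimum. Neither set is $[n]$, since $d([n])=d^*([n])=r$. They are not both empty, since $r\geq0$.

Let $K$ be a cyclic component of $A$ and let $x$ be an endpoint of $K$. The sets $A-x$ and $A\setminus K$ are split in $M$ by Lemma~\ref{lem:split}(1), and have at most $c(A)$ cyclic components. By minimality, neither forms an obstruction with $B$. In particular,
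\begin{equation}\label{eq:drop}
d(A\setminus K)\leq d(A)-1.
\end{equation}
Removing one element lowers $d$ by at most one. So (a) holds, and
\[\rk_N(A-x)=\rk_N(A)-1,\qquad \rk_M(A-x)=\rk_M(A).\]
The first equality says that $x$ is a coloop of $N|A$. As $A$ is split in $M$, the second gives $x\in\cl_M(K-x)$. The cyclic components of $B$ are treated symmetrically, which also proves (a) when $A$ is empty.

\textbf{Step 3: if $c(S)<m$, then $d(S)\geq0$ and $d^*(S)\geq0$.} Suppose that $d$ or $d^*$ is negative on some set, and choose such a set $S$ with $c(S)$ minimum. We must show that $c(S)\geq m$. Note that $S\neq\emptyset,[n]$. By symmetry, assume $d^*(S)<0$.

If $\ov S$ were not split in $M$, Lemma~\ref{lem:split}(3) would give a partition $S=T_1\sqcup T_2$ with $c(T_1),c(T_2)<c(S)$ on which $\rk_{M^*}$ is additive. Since $\rk_{N^*}$ is subadditive, we would get
\[d^*(S)\geq d^*(T_1)+d^*(T_2)\geq0,\]
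a contradiction. So $\ov S$ is split in $M$. Also $d(\ov S)=r-d^*(S)>r$. Thus $(\ov S,\emptyset)$ is a split obstruction, and $c(S)=c(\ov S)\geq m$.

\textbf{Step 4: proof of (c).} By symmetry it suffices to treat $A$, and we may assume $A\neq\emptyset$. Let $K_1,\dots,K_t$ be its cyclic components, choose an endpoint $x_j$ of each $K_j$, and set
\[A'=(A\setminus K_1)\setminus\{x_2,\dots,x_t\}.\]
By (b), the elements $x_2,\dots,x_t$ are coloops of $N|(A\setminus K_1)$, and they lie in $\cl_M(A')$. Hence $d(A')=d(A\setminus K_1)-(t-1)$, which is at most $d(A)-t$ by \eqref{eq:drop}. Since $c(A')\leq t-1<m$, Step 3 gives $d(A')\geq0$. Therefore $t\leq d(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ``only if'' direction follows from Proposition~\ref{prop:quotient}, and the ``if'' direction from Theorem~\ref{thm:structure}(c).

For optimality, take $n=2r+2$ and $N=U_{r+1,n}$. Let $M$ be the rank-one positroid whose set of loops is $O=\{1,3,\dots,2r+1\}$. Then $(O,\emptyset)$ is an obstruction. Any obstruction $(A,B)$ must satisfy $\rk(M/A\backslash B)=1$ and $\rk(N/A\backslash B)=0$. The first equation gives $A\subseteq O$ and $A\neq\ov B$, and then the second gives $|A|\geq r+1$. So $A=O$, which has $r+1$ cyclic components.
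\end{proof}

\subsection{The case of uniform matroids}\label{subsec:uniform}

We check that Theorem~\ref{thm:structure} contains the main theorem of Chen et al.

\begin{cor}[{\cite[Theorem 1.2]{CFGSZ}}]
Let $0\leq r\leq k<n$. A positroid $M$ of rank $k-r$ on $[n]$ is a quotient of $N=U_{k,n}$ if and only if $\cw_M(A)\leq r$ whenever $|A|\leq k$.
\end{cor}

\begin{proof}
If $|A|\leq k$, then \eqref{eq:cw} gives $\cw_M(A)\leq d(A)$, with equality when $A$ is split in $M$. This proves the ``only if'' direction.

Suppose that $M$ is not a quotient, and take $(A,B)$ from Theorem~\ref{thm:structure}. If $B\neq\emptyset$, then $B$ is dependent in $N^*=U_{n-k,n}$ by (b). So $\ov B$ is independent in $N$, and $N/A\backslash B$ is a free matroid. This is impossible for an obstruction. Hence $B=\emptyset$ and $A\neq\emptyset$. By (b), $N|A$ has a coloop, so $|A|\leq k$. Then $\cw_M(A)=d(A)=r+1$.
\end{proof}

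\section{Elementary quotients and cyclic shifts}\label{sec:shift}

This section makes Theorem~\ref{thm:structure} explicit for \emph{elementary} quotients, that is, for $r=1$.

\subsection{Skew pairs of intervals}

Disjoint sets $X,Y$ are \emph{skew} in $N$ if $\rk_N(X\cup Y)=\rk_N(X)+\rk_N(Y)$. For cyclic intervals, skewness can be read from the decorated permutation using \eqref{eq:interval} and the following two-interval case of the rank formula of \cite{MO20}.

\begin{lemma}\label{lem:two}
Let $N$ be a positroid, and let $X,G,Y,G'$ be possibly empty cyclic intervals that partition $[n]$ in this cyclic order. Then
\[\rk_N(X\cup Y)=\min\left\{\rk_N(X)+\rk_N(Y),\ \rk_N(\ov G)+\rk_N(\ov{G'})-\rk(N)\right\}.\]
\end{lemma}

\begin{proof}
Both terms are upper bounds by submodularity. The first is attained if $X$ or $Y$ is empty, and the second if $G$ or $G'$ is empty. Otherwise $X$ and $Y$ are the cyclic components of $X\cup Y$. If the first bound is not attained, Lemma~\ref{lem:split}(3) gives $\rk_{N^*}(G\cup G')=\rk_{N^*}(G)+\rk_{N^*}(G')$. By \eqref{eq:dual}, the second bound is then attained.
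\end{proof}

\subsection{Characterizing the shifts that give quotients}

Let $N$ be a positroid with decorated permutation $\pi^:$ and lift $f$. Given a nonempty set $T\subseteq[n]$, list the elements of $T+n\mathbb Z$ as $\dots<t_0<t_1<\cdots$.

\begin{defin}[\cite{BCT22}, in the convention of \cite{CFGSZ}]
The \emph{cyclic shift} $\overrightarrow{\rho_{\ov T}}(\pi^:)$ agrees with $\pi^:$ outside $T$ and sends $t_{j+1}$ to $\pi(t_j)$ for all $j$, with positions read modulo $n$. Its fixed points in $T$ are marked as loops.
\end{defin}

Every positroid that is an elementary quotient of $N$ arises from a cyclic shift \cite[Theorem 3.4]{CFGSZ}. So the next theorem describes all of them.

\begin{theorem}[Formal statement of Theorem~\ref{thm:elementary}]\label{thm:shift}
Let $M$ be the positroid of $\overrightarrow{\rho_{\ov T}}(\pi^:)$. Let $K_j$ and $L_j$ be the reductions modulo $n$ of $[t_{j+1},f(t_j)]$ and $[f(t_j),t_j+n]$. Then $M$ is an elementary quotient of $N$ if and only if the following conditions hold.
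\begin{enumerate}[label=\textup{(E\arabic*)}]
\item $t_{j+1}\leq f(t_j)<f(t_{j+1})$ for all $j$.
\item If $K_i$ and $K_j$ are disjoint, then they are not skew in $N$.
\item If $L_i$ and $L_j$ are disjoint, then the two possibly empty cyclic intervals between them are skew in $N$.
\end{enumerate}
\end{theorem}

Under (E1), the $K_j$ are the CW-arrows created by the shift, and the $L_j$ are the CCW-arrows that it replaces. The ranks of all cyclic intervals can be tabulated from \eqref{eq:interval} in $O(n^2)$ time. By Lemma~\ref{lem:two}, each pair $i,j$ then takes constant time.

\begin{proof}
Let $g$ be the lift for $M$. Then $g(t_{j+1})=f(t_j)$ if $t_{j+1}\leq f(t_j)$, and $g(t_{j+1})=f(t_j)+n$ otherwise. Summing $g(i)-i$ over one period gives
\[\rk(M)=\rk(N)-1+\#\{j:1\leq j\leq|T|,\ f(t_j)<t_{j+1}\}.\]
So $r=1$ if and only if $t_{j+1}\leq f(t_j)$ for all $j$. We assume this from now on.

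If $t_j<a\leq t_{j+1}$, then $\{g(i):i\geq a\}=\{f(i):i\geq a\}\sqcup\{f(t_j)\}$. For such $a$ and $0\leq b-a+1\leq n$, equation \eqref{eq:interval} therefore gives
\begin{equation}\label{eq:d}
d([a,b])=\begin{cases}1,&\text{if }f(t_j)\leq b,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
In particular, $d(K_j)=1$ and $d(\ov{L_j})=d([t_j+1,f(t_j)-1])=0$.

\textbf{The ``only if'' direction:} here $d$ is weakly increasing and takes values in $\{0,1\}$. Suppose $f(t_j)>f(t_{j+1})$, and put $b=f(t_{j+1})$. Then $t_{j+1}<b<t_j+n$, and \eqref{eq:d} gives $d([t_{j+1}+1,b])=1$ but $d([t_{j+1},b])=0$. This contradiction proves (E1).

If $K_i$ and $K_j$ were disjoint and skew in $N$, subadditivity of $\rk_M$ would give $d(K_i\cup K_j)\geq2$. This proves (E2).

For (E3), let $X,Y$ be the intervals between disjoint $L_i$ and $L_j$. Since $X\cup Y\subseteq\ov{L_i}$, the function $d$ vanishes on $X$, $Y$ and $X\cup Y$. So if $X,Y$ are not skew in $N$, they are not skew in $M$ either. Applying Lemma~\ref{lem:two} to both matroids then gives $d(X\cup Y)=d(\ov{L_i})+d(\ov{L_j})-1=-1$, a contradiction.

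\textbf{The ``if'' direction:} by (E1) and \eqref{eq:d}, $d$ is weakly increasing on cyclic intervals. Suppose that $M$ is not a quotient of $N$, and take $(A,B)$ from Theorem~\ref{thm:structure}, so that $c(A)+c(B)\leq2$. Since $d(A)>d(\ov B)$, the sets $A$ and $B$ are not both cyclic intervals. Two cases remain.

\textbf{Case 1:} $c(A)=2$ and $B=\emptyset$. Let $[a,b]$ be a cyclic component of $A$, with $t_j<a\leq t_{j+1}$. By property (b), removing either endpoint from $[a,b]$ lowers its value of $d$. By \eqref{eq:d}, this forces $b=f(t_j)$ and $a=t_{j+1}$. So $A=K_i\sqcup K_j$ for some $i,j$. Since $A$ is split in $M$ and $d(A)=2$,
\[\rk_N(A)=\rk_M(K_i)+\rk_M(K_j)+2=\rk_N(K_i)+\rk_N(K_j).\]
This contradicts (E2).

\textbf{Case 2:} $c(B)=2$ and $A=\emptyset$. Let $L$ be a cyclic component of $B$, and write $\ov L=[a,b]$ with $t_j<a\leq t_{j+1}$. By property (b), removing either endpoint from $L$ lowers its value of $d^*$. That is, $d([a-1,b])$ and $d([a,b+1])$ both exceed $d([a,b])$. By \eqref{eq:d}, $a-1=t_j$ and $b+1=f(t_j)$, so $L=L_j$. Thus $B=L_i\sqcup L_j$ for some $i,j$. By (E3), $\ov B$ is a union of two cyclic intervals $X,Y$ that are skew in $N$. Hence $d(\ov B)\geq d(X)+d(Y)\geq0=d(A)$, a contradiction.
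\end{proof}

\begin{eg}
Let $\pi^:=561234$, so that $N=U_{4,6}$, and let $T=\{1,4\}$. The shift is $261534$, the counterexample of \cite{CFGSZ} to the conjecture of Oh and Xiang. Conditions (E1) and (E3) hold. Condition (E2) fails, because the arrows $K_j$ are $\{4,5\}$ and $\{1,2\}$, which are skew.

Next let $\pi^:=315642$ and $T=\{2,5\}$. The shift is $345612$, so $M=U_{2,6}$. Now (E1) and (E2) hold. The arrows $L_j$ are $\{1,2\}$ and $\{4,5\}$, and (E3) fails because $3$ and $6$ are parallel in $N$.
\end{eg}

\section{Flag positroids containing an LPM}\label{sec:LPM}

In this section we prove Theorem~\ref{thm:LPM}. The point is that the circuits of a lattice path matroid have few distinct closures.

\begin{defin}[\cite{BMN03}]
Let $U=\{u_1<\dots<u_k\}$ and $L=\{\ell_1<\dots<\ell_k\}$ be subsets of $[n]$ with $u_i\leq\ell_i$ for all $i$. The \emph{lattice path matroid (LPM)} $M[U,L]$ is the transversal matroid presented by the intervals $[u_i,\ell_i]$. Its bases are the sets $P$ with
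\begin{equation}\label{eq:path}
|L\cap[x]|\leq|P\cap[x]|\leq|U\cap[x]|\quad\text{for all }x\in[n].
\end{equation}
\end{defin}

By \eqref{eq:path}, LPMs are positroids and their duals are LPMs. The next lemma is a form of the fact that nontrivial connected flats of LPMs are intervals \cite{BM06}.

\begin{lemma}\label{lem:hull}
Every circuit $C$ of $M[U,L]$ spans the interval $F=[\min C,\max C]$.
\end{lemma}

\begin{proof}
By Hall's theorem, exactly $|C|-1$ of the intervals $[u_i,\ell_i]$ meet $C$. Suppose that some $[u_i,\ell_i]$ meets $F$ but not $C$. It then separates $C$ into two nonempty independent parts. No $[u_j,\ell_j]$ meets both parts, since this would require $u_j<u_i$ and $\ell_j>\ell_i$. So at least $|C|$ intervals meet $C$, a contradiction. Hence only $|C|-1$ intervals meet $F$, and $F$ has the same rank as $C$.
\end{proof}

\begin{theorem}[Formal statement of Theorem~\ref{thm:LPM}]
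Let $M$ be a positroid and $N$ an LPM on $[n]$. Then $M$ is a quotient of $N$ if and only if
\begin{equation}\label{eq:LPM}
\sum_{i=1}^t\big(|P\cap J_i|-\rk_M(J_i)\big)\leq d(F)
\end{equation}
for every interval $F=[a,b]$ with $1\leq a\leq b\leq n$, every basis $P$ of $N$, and all disjoint sets $J_1,\dots,J_t\subseteq F$ that are cyclic intervals in the cyclic order of $F$. This condition can be checked in polynomial time. If instead $M$ is an LPM, the same test applies to $(N^*,M^*)$.
\end{theorem}

\begin{proof}
\textbf{The ``only if'' direction:} the left side of \eqref{eq:LPM} is at most $d(J_1\cup\dots\cup J_t)$, which is at most $d(F)$.

\textbf{The ``if'' direction:} suppose that $M$ is not a quotient of $N$. Then $e\notin\cl_M(C-e)$ for some circuit $C$ of $N$ and some $e\in C$. Put $F=[\min C,\max C]$, and choose a hyperplane $H$ of $M|F$ that contains $C-e$. Let $J_1,\dots,J_t$ be its cyclic components in $F$. Applying Lemma~\ref{lem:split}(2) to the positroid $M|F$ gives $\sum_i\rk_M(J_i)=\rk_M(F)-1$. By Lemma~\ref{lem:hull}, a basis $P\supseteq C-e$ of $N$ satisfies $|P\cap H|=\rk_N(F)$. So the left side of \eqref{eq:LPM} equals $d(F)+1$.

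\textbf{The running time:} for each $F$ we maximize the left side of \eqref{eq:LPM}. At most one $J_i$ is not an ordinary interval, and we try all $O(n^2)$ possibilities for it, including its absence. We then choose $P$ and the other intervals by scanning $x=1,\dots,n$. The state records $|P\cap[x]|$, subject to \eqref{eq:path}, and the left endpoint of the interval under construction, if there is one. Each element of $P$ that lies in a chosen interval earns $1$, and each chosen interval $J$ costs $\rk_M(J)$. This is a longest path problem in an acyclic digraph with $O(n^3)$ vertices.
\end{proof}

\section{The complexity of recognizing flag positroids}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. The reduction passes through a knapsack problem, whose upper bounds will be encoded in $N$ and whose lower bounds will be encoded in $M$.

A family of sets is \emph{laminar} if any two of its members are disjoint or nested. We write $w(X)=\sum_{i\in X}w_i$ and $z^+=\max(z,0)$.

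\begin{defin}
An instance of \textsc{Two-Sided Knapsack} consists of positive integers $w_1,\dots,w_m$ written in unary, two laminar families $\mathcal U,\mathcal L$ of nonempty intervals of $[m]$, integers $u_I\geq0$ for $I\in\mathcal U$, integers $\ell_I\leq w(I)$ for $I\in\mathcal L$, and an integer $W$ with $0<W<w([m])$. A \emph{solution} is a set $X\subseteq[m]$ such that
\[w(X)=W,\qquad w(X\cap I)\leq u_I\ \ (I\in\mathcal U),\qquad w(X\cap I)\geq\ell_I\ \ (I\in\mathcal L).\]
\end{defin}

\subsection{Hardness of the knapsack problem}

A \emph{two-page embedding} of a graph numbers the vertices $1,\dots,q$ and divides the edges into two pages, so that no page contains edges $ab$ and $a'b'$ with $a<a'<b<b'$. We use two known results. First, the independent set problem is NP-complete for planar graphs of maximum degree three; this is stated for vertex covers in \cite{GJ77}. Second, every planar graph of maximum degree at most four has a two-page embedding, which can be found in polynomial time \cite{BGR16}.

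\begin{prop}\label{prop:knapsack}
It is NP-hard to decide whether an instance of \textsc{Two-Sided Knapsack} has a solution.
\end{prop}

\begin{proof}
Let $G$ be a graph on $[q]$ with a two-page embedding, and let $1\leq s\leq q$. We build an instance that has a solution if and only if $G$ has an independent set of size $s$.

\textbf{Step 1: vertices.} The items are the pairs $(v,p)\in[q]\times[8]$ in lexicographic order. Give $(v,p)$ the preliminary weight $\omega_p$, where
\[(\omega_1,\dots,\omega_8)=(2,1,1,4,1,1,3,1).\]
For each vertex $v$, impose the following bounds on the $\omega$-weight of the chosen items $(v,p)$.
\[
\begin{array}{c|ccc|cc}
p\in&\{1,2\}&\{3,4,5\}&\{6,7,8\}&\{2,3\}&\{5,6\}\\ \hline
\text{bound}&\leq2&\leq4&\leq3&\geq1&\geq1
\end{array}
\]
We claim that the weight chosen at $v$ is then at most $7$, with equality exactly for the choices $\{1,3,5,7\}$ and $\{2,4,6,8\}$. Both of these satisfy the bounds and have weight $7$.

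If item $4$ is chosen, then $3$ and $5$ are not. So $2$ and $6$ are chosen, and therefore $1$ and $7$ are not. The choice is thus contained in $\{2,4,6,8\}$. If item $4$ is not chosen, the groups $\{1,2\}$, $\{3,4,5\}$ and $\{6,7,8\}$ contribute at most $2$, $2$ and $3$. These values are attained only by $\{1\}$, $\{3,5\}$ and $\{7\}$. This proves the claim.

Now require $\omega(X)=7q$. By the claim, $X$ consists at each vertex $v$ of either the odd or the even items. Put $z_v=1$ in the first case and $z_v=0$ in the second.

\textbf{Step 2: edges.} Let $ab$ be an edge with $a<b$, and put $\gamma=7(b-a-1)$. If $ab$ is on the first page, impose the upper bound $\gamma+4$ on the interval from $(a,6)$ to $(b,2)$. The weight chosen in this interval is
\[(2+z_a)+\gamma+(1+z_b).\]
If $ab$ is on the second page, impose the lower bound $\gamma+4$ on the interval from $(a,8)$ to $(b,4)$. The weight chosen in this interval is
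\[(1-z_a)+\gamma+(5-2z_b).\]
In both cases the bound fails exactly when $z_a=z_b=1$. So the sets $X$ that satisfy all requirements so far correspond to the independent sets $\{v:z_v=1\}$ of $G$.

Let $\mathcal U$ and $\mathcal L$ consist of the intervals that carry upper and lower bounds, respectively. Within each family, the intervals from Step 1 are disjoint, and each of them is contained in or disjoint from each edge interval. Consider edges $ab$ and $a'b'$ on the same page, with $a<b$, $a'<b'$ and $a\leq a'$. If $b\leq a'$, their intervals are disjoint. Otherwise $a=a'$ or $a<a'<b'\leq b$, and their intervals are nested. Thus $\mathcal U$ and $\mathcal L$ are laminar.

\textbf{Step 3: counting.} Give $(v,p)$ the final weight $(q+1)\omega_p$, increased by $1$ if $p=1$. For every set $Y$ of items we then have
\[w(Y)=(q+1)\,\omega(Y)+\varepsilon(Y),\qquad 0\leq\varepsilon(Y)\leq q,\]
where $\varepsilon(Y)$ counts the items $(v,1)$ in $Y$. So a bound $\omega(Y)\leq\beta$ is equivalent to $w(Y)\leq(q+1)\beta+q$, and a bound $\omega(Y)\geq\beta$ is equivalent to $w(Y)\geq(q+1)\beta$. Translate all bounds in this way, and set $W=7q(q+1)+s$. The equation $w(X)=W$ says that $\omega(X)=7q$ and $\varepsilon(X)=s$. Hence solutions correspond to independent sets of size $s$.

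The weights are $O(q)$, and $W$ lies strictly between $0$ and the total weight. The set of all even items satisfies every interval bound, so $u_I\geq0$ and $\ell_I\leq w(I)$, as required.
\end{proof}

\subsection{Positroids from clipped sums}

We next construct positroids in which a numerical formula decides whether a set spans a given element.

\begin{defin}
A \emph{clipped sum} on a linearly ordered set $E$ is an expression $\phi$ built by the rules below. It defines a weakly increasing function $\phi:2^E\to\mathbb Z$ and a family $\mathcal G_\phi\subseteq2^E$.
\begin{enumerate}[label=(\arabic*)]
\item If $|E|=1$, then $\phi(S)=|S|$ is a clipped sum, with $\mathcal G_\phi=2^E$.
\item Let $\phi_1,\phi_2$ be clipped sums on $E_1,E_2$, where $E=E_1\sqcup E_2$ and all of $E_1$ precedes $E_2$. Then $\phi_1(S\cap E_1)+\phi_2(S\cap E_2)$ is a clipped sum, with family $\{P_1\cup P_2:P_i\in\mathcal G_{\phi_i}\}$.
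\item If $\phi$ is a clipped sum and $\beta\geq\phi(\emptyset)$ is an integer, then $\min(\phi,\beta)$ is a clipped sum, with family $\{P\in\mathcal G_\phi:|P|\leq\beta\}$.
\item If $\phi$ is a clipped sum and $\beta\leq\phi(E)$ is an integer, then $\max(\phi,\beta)$ is a clipped sum, with family $\{P\in\mathcal G_\phi:|P|\geq\beta\}$.
\end{enumerate}
\end{defin}

Families defined by laminar upper and lower quotas, such as $\mathcal G_\phi$, are well-known examples of generalized matroids; see for instance \cite{Yok17}. We include the standard exchange argument in the next proof.

\begin{lemma}\label{lem:clipped}
Let $\phi$ be a clipped sum on $E$, let $k$ be an integer with $\phi(\emptyset)<k\leq\phi(E)$, and let $e$ be a new last element. The $k$-subsets $P$ of $E+e$ with $P-e\in\mathcal G_\phi$ are the bases of a positroid $\mathsf P(\phi,k)$. In this positroid, a set $S\subseteq E$ spans $e$ if and only if $\phi(S)\geq k$. Its rank function can be evaluated in time polynomial in the size of $\phi$.
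\end{lemma}

\begin{proof}
\textbf{Step 1: an optimization formula.} We claim that the sizes of the members of $\mathcal G_\phi$ are exactly the integers $t\in[\phi(\emptyset),\phi(E)]$, and that for these $t$,
\begin{equation}\label{eq:mu}
\mu_t(S):=\max\{|S\cap P|:P\in\mathcal G_\phi,\ |P|=t\}=\alpha_\phi(S)-(\phi(S)-t)^+,
\end{equation}
where $\alpha_\phi(S)$ does not depend on $t$. We use induction on $\phi$. The claim about sizes is immediate for each rule. For rule (1), equation \eqref{eq:mu} holds with $\alpha_\phi(S)=|S|$.

For rule (2), put $v_i=\phi_i(S\cap E_i)$, which lies in $[\phi_i(\emptyset),\phi_i(E_i)]$. We must minimize $(v_1-t_1)^++(v_2-t_2)^+$ over integers $t_i$ in these ranges with $t_1+t_2=t$. The minimum is at least $(v_1+v_2-t)^+$. This value is attained, since we can take both $t_i\leq v_i$ when $t\leq v_1+v_2$, and both $t_i\geq v_i$ otherwise. So \eqref{eq:mu} holds with $\alpha_\phi(S)=\alpha_{\phi_1}(S\cap E_1)+\alpha_{\phi_2}(S\cap E_2)$.

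Rules (3) and (4) only restrict the range of $t$. With $v=\phi(S)$, the claim follows from the identities
\begin{align*}
(v-t)^+&=(\min(v,\beta)-t)^++(v-\beta)^+&&\text{for }t\leq\beta,\\
(v-t)^+&=(\max(v,\beta)-t)^+&&\text{for }t\geq\beta.
\end{align*}
This recursion also computes $\mu_t(S)$ in polynomial time.

\textbf{Step 2: basis exchange.} The ground sets of the subexpressions of $\phi$ are intervals, and they form a binary tree whose leaves are the singletons. Add a root $E+e$ with children $E$ and $\{e\}$. The proposed bases are the $k$-sets that obey certain upper and lower bounds at the nodes of this tree. By Step 1, there is at least one.

Let $P,Q$ be two such sets, let $x\in P\setminus Q$, and put $\delta(I)=|P\cap I|-|Q\cap I|$. Since $\delta$ vanishes at the root, $\{x\}$ has a lowest ancestor $I$ with $\delta(I)\leq0$. The child of $I$ containing $x$ has $\delta>0$, so the other child has $\delta<0$. Descend from the latter through nodes with $\delta<0$ to a leaf $\{y\}$. Then $y\in Q\setminus P$. Passing from $P$ to $P-x+y$ lowers the count by one only at nodes with $\delta>0$, and raises it by one only at nodes with $\delta<0$. Each new count lies between those of $P$ and $Q$, so all bounds still hold. Hence $\mathsf P(\phi,k)$ is a matroid. It is a positroid by the observation after Proposition~\ref{prop:Oh}.

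\textbf{Step 3: spanning $e$.} Let $S\subseteq E$. By \eqref{eq:mu}, the difference $\mu_k(S)-\mu_{k-1}(S)$ is $1$ if $\phi(S)\geq k$ and $0$ otherwise. Sorting the bases by whether they contain $e$, we get
\[\rk(S)=\mu_k(S),\qquad\rk(S+e)=\mu_{k-1}(S)+1.\]
These formulas give the remaining assertions.
\end{proof}

\subsection{Isolating one element}

The quotient relation compares closures at every element, while Lemma~\ref{lem:clipped} controls only $e$. Series and parallel extensions remove this difficulty.

\begin{lemma}\label{lem:double}
Given positroids $M_0,N_0$ on $E+e$, one can construct in polynomial time positroids $M,N$ on $2|E|+1$ elements with the following property: $M$ fails to be a quotient of $N$ if and only if $e\in\cl_{N_0}(S)\setminus\cl_{M_0}(S)$ for some $S\subseteq E$.
\end{lemma}

\begin{proof}
Replace each $x\in E$ by two consecutive copies, and keep a single copy of $e$. For $Z\subseteq E+e$, let $\widehat Z$ be the set of all copies of its elements. For a positroid $Q$ on $E+e$, take a representing matrix with nonnegative maximal minors, and repeat each column indexed by $E$ next to itself. Every maximal minor of the new matrix is zero or a maximal minor of the old one. So the new matrix represents a positroid $\widehat Q$. The rank of a set in $\widehat Q$ is the rank in $Q$ of the elements that it copies. Hence the hyperplanes of $\widehat Q$ are the sets $\widehat H$ with $H$ a hyperplane of $Q$, and the same is true for cocircuits.

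Define $M=\widehat{M_0}$ and $N=(\widehat{N_0^*})^*$. Their decorated permutations can be computed in polynomial time by \eqref{eq:dual} and Remark~\ref{rmk:compute}. The circuits of $N$ are the sets $\widehat C$ with $C$ a circuit of $N_0$, and the cocircuits of $M$ are the sets $\widehat D$ with $D$ a cocircuit of $M_0$. We have $|\widehat C\cap\widehat D|=1$ if and only if $C\cap D=\{e\}$. Now apply Remark~\ref{rmk:CD}.
\end{proof}

\subsection{Completing the reduction}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
An obstruction certifies that $M$ is not a quotient of $N$, and it can be verified in polynomial time by Remark~\ref{rmk:compute}. So the problem is in coNP.

For hardness, take an instance of \textsc{Two-Sided Knapsack}. By Proposition~\ref{prop:knapsack}, it suffices to construct in polynomial time a pair of positroids that is a flag positroid exactly when the instance has no solution.

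Let $E$ consist of consecutive blocks $E_1,\dots,E_m$ with $|E_i|=w_i+1$. Define the clipped sums
\[\phi_i(S)=\max(|S\cap E_i|,1),\qquad\psi_i(S)=\min(|S\cap E_i|,w_i).\]
Then $\phi_i(S)-1\leq\psi_i(S)$. Equality holds only when $S\cap E_i=\emptyset$, where both sides are $0$, and when $E_i\subseteq S$, where both sides are $w_i$.

Since $\mathcal U$ is a laminar family of intervals, we can bracket $\phi_1+\dots+\phi_m$ so that each $I\in\mathcal U$ corresponds to a subexpression. Working from the inside out, replace this subexpression by its minimum with $u_I+|I|$, and call the result $\phi$. In the same way, form $\psi$ from $\psi_1+\dots+\psi_m$ by taking the maximum with $\ell_I$ at each $I\in\mathcal L$. The conditions $u_I\geq0$ and $\ell_I\leq w(I)$ ensure that $\phi$ and $\psi$ are clipped sums on $E$, with $\phi(\emptyset)=m$ and $\psi(E)=w([m])$.

We claim that the instance has a solution if and only if some $S\subseteq E$ satisfies
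\begin{equation}\label{eq:goal}
\phi(S)\geq W+m\quad\text{and}\quad\psi(S)\leq W.
\end{equation}
Indeed, every $S$ satisfies
\[\phi(S)-m\ \leq\ \sum_{i=1}^m(\phi_i(S)-1)\ \leq\ \sum_{i=1}^m\psi_i(S)\ \leq\ \psi(S).\]
So \eqref{eq:goal} holds if and only if all four quantities equal $W$. The middle inequality is an equality exactly when $S=\bigcup_{i\in X}E_i$ for some $X\subseteq[m]$, and then both sums equal $w(X)$. For such $S$, the first inequality is an equality exactly when none of the minima indexed by $\mathcal U$ lowers its argument. This means that $w(X\cap I)\leq u_I$ for all $I\in\mathcal U$. Likewise, the last inequality is an equality exactly when $w(X\cap I)\geq\ell_I$ for all $I\in\mathcal L$. This proves the claim.

If $\phi(E)<W+m$ or $\psi(\emptyset)>W$, then no set satisfies \eqref{eq:goal}, and we output any pair of equal positroids. Otherwise, Lemma~\ref{lem:clipped} provides the positroids
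\[N_0=\mathsf P(\phi,W+m),\qquad M_0=\mathsf P(\psi,W+1),\]
and shows that \eqref{eq:goal} is equivalent to $e\in\cl_{N_0}(S)\setminus\cl_{M_0}(S)$. The weights are in unary, so $E$ has polynomial size. By Lemma~\ref{lem:clipped} and Remark~\ref{rmk:compute}, the decorated permutations of $M_0$ and $N_0$ can be found in polynomial time. Finally, Lemma~\ref{lem:double} turns them into a pair $(M,N)$ that is a flag positroid if and only if the instance has no solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARW16} F.~Ardila, F.~Rinc\'on, and L.~Williams. Positroids and non-crossing partitions. \emph{Trans. Amer. Math. Soc.} 368 (2016), 337--363.

\bibitem{BGR16} M.~A. Bekos, M.~Gronemann, and C.~N. Raftopoulou. Two-page book embeddings of 4-planar graphs. \emph{Algorithmica} 75 (2016), 158--185.

\bibitem{BCT22} C.~Benedetti, A.~Ch\'avez, and D.~Tamayo Jim\'enez. Quotients of uniform positroids. \emph{Electron. J. Combin.} 29 (2022), P1.13.

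\bibitem{BK24} C.~Benedetti and K.~Knauer. Lattice path matroids and quotients. \emph{Combinatorica} 44 (2024).

\bibitem{Bon23} J.~E. Bonin. A characterization of positroids, with applications to amalgams and excluded minors. arXiv:2306.06694.

\bibitem{BM06} J.~E. Bonin and A.~de~Mier. Lattice path matroids: structural properties. \emph{European J. Combin.} 27 (2006), 701--738.

\bibitem{BMN03} J.~E. Bonin, A.~de~Mier, and M.~Noy. Lattice path matroids: enumerative aspects and Tutte polynomials. \emph{J. Combin. Theory Ser. A} 104 (2003), 63--94.

\bibitem{BEW24} J.~Boretsky, C.~Eur, and L.~Williams. Polyhedral and tropical geometry of flag positroids. \emph{Algebra Number Theory} 18 (2024).

\bibitem{CFGSZ} Z.~Chen, Y.~Fei, J.~Gao, Y.~Sun, and Y.~Zhang. Characterizing positroid quotients of uniform matroids. \emph{Algebr. Comb.} 9 (2026), 481--498. arXiv:2311.05340.

\bibitem{GJ77} M.~R. Garey and D.~S. Johnson. The rectilinear Steiner tree problem is NP-complete. \emph{SIAM J. Appl. Math.} 32 (1977), 826--834.

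\bibitem{KLS13} A.~Knutson, T.~Lam, and D.~E. Speyer. Positroid varieties: juggling and geometry. \emph{Compos. Math.} 149 (2013), 1710--1752.

\bibitem{MO20} R.~McAlmon and S.~Oh. The rank function of a positroid and non-crossing partitions. \emph{Electron. J. Combin.} 27 (2020). arXiv:1709.01580.

\bibitem{Oh11} S.~Oh. Positroids and Schubert matroids. \emph{J. Combin. Theory Ser. A} 118 (2011), 2426--2435.

\bibitem{OX} S.~Oh and D.~Xiang. The facets of the matroid polytope and the independent set polytope of a positroid. arXiv:1701.08483.

\bibitem{Ox11} J.~Oxley. \emph{Matroid Theory}, second edition. Oxford University Press, 2011.

\bibitem{Pos06} A.~Postnikov. Total positivity, Grassmannians, and networks. arXiv:math/0609764.

\bibitem{RY26} W.~Rizer and M.~Yip. Flag positroid pipe dreams. arXiv:2605.25405.

\bibitem{Yok17} Y.~Yokoi. A generalized polymatroid approach to stable matchings with lower quotas. \emph{Math. Oper. Res.} 42 (2017), 238--255.

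\end{thebibliography}

\end{document}
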